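\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\opt}{\mathtt{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Strategyproof Matchings That Are Almost Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-hospital kidney exchange, each player owns some vertices of a compatibility graph, and may hide any of them in order to match them internally. In the worst case, every strategyproof mechanism loses a constant fraction of the optimal matching. We show that this loss can be avoided in the model of Blum et al.\ (SODA 2017), where the graph is arbitrary, the owners are random, and only individual rationality was known to be attainable. For pairwise exchange we give a deterministic polynomial-time mechanism that is strategyproof on \emph{every} instance and, when $k$ players have equal shares, loses only $O(k^{3/2}\sqrt{\opt})$ vertices in expectation. The dependence on $\opt$ is tight. For cycles of any bounded length and unequal shares, we give a randomized strategyproof mechanism whose relative loss in large markets vanishes with the largest share, provided that players cannot rematch vertices they have reported. Without this proviso, a constant fraction must be lost as soon as 3-cycles are allowed.
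\end{abstract}

\section{Introduction}

A kidney exchange serves patients whose willing donors are medically incompatible with them. Each patient-donor pair is a vertex of a directed \emph{compatibility graph}, and the exchange looks for a \emph{matching}, that is, a collection of disjoint short cycles, covering as many vertices as possible. The pairs are enrolled by hospitals, which may hold some of them back and match them in house. This happens in practice, and it costs transplants~\cite{AR14,AAAFK19}. One would therefore like a mechanism that is \emph{strategyproof}, meaning that revealing all vertices is a dominant strategy for each hospital, and that is also close to optimal.

\begin{figure}[h]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1.5pt}]
\foreach \i/\c in {1/red,2/blue,3/blue,4/red,5/red,6/red,7/blue}
  \node[fill=\c!25] (v\i) at (1.3*\i,0) {\small $v_{\i}$};
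\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7);
\end{tikzpicture}
\caption{Player 1 owns $v_1,v_4,v_5,v_6$, and player 2 owns $v_2,v_3,v_7$. Each edge is a 2-cycle.}
\label{fig:path}
\end{figure}

Figure~\ref{fig:path} shows the obstacle; the example is due to Roth, S\"onmez, and \"Unver (see~\cite{AFKP15}). Facing an optimal mechanism, player 1 gets all four of his vertices matched by hiding $v_5$ and $v_6$, and player 2 gets all three of his by hiding $v_2$ and $v_3$. Only six vertices can be matched, so one of them gains by hiding. Ashlagi et al.~\cite{AFKP15} deduce that deterministic strategyproof mechanisms lose half of the optimum in the worst case, and that randomized ones also lose a constant fraction.

Blum et al.~\cite{BCHPPV17} proposed a way around such examples: leave the graph arbitrary, but give each vertex to player $i$ independently with probability $p_i$, which we call his \emph{share}. They showed that \emph{individual rationality}, which only rules out gains from hiding everything, is then nearly free under suitable conditions on the shares. They singled out the incentive to reveal all vertices as a central open problem, and remarked that their approach did not appear to reach it. This paper addresses that problem.

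\subsection{Our Approach}

We use the random owners only to analyze welfare. Strategyproofness will hold exactly, for every graph and every assignment of owners, so the players need not believe the probabilistic model.

Call a player's \emph{gain} the number of his matched vertices minus the number he could match alone. Our basic mechanism gives all players the \emph{same} gain, and makes that gain as large as possible. Suppose that player 1 hides $v_5$ and $v_6$ in Figure~\ref{fig:path}. Matching all of $v_1,\ldots,v_4$ would yield the gains $(2,0)$, so the mechanism declines. But if the graph also contains a copy of this four-vertex path with the owners exchanged, then the two copies together yield $(2,2)$, and both are matched. Random ownership supplies such counterweights, even in graphs that have no repeated structure.

Equalizing gains is the egalitarian solution of bargaining theory, which is known to discourage the withholding of resources when utility can be freely discarded~\cite{Kalai77,KS85}. In our setting it cannot be: one player's gain can be lowered only by cancelling cycles that other players need. Overcoming this is the main technical task.

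\subsection{Our Results and Techniques}

It matters what a player may do after the mechanism has run. With \emph{recourse}, the model of Ashlagi et al.~\cite{AFKP15}, he may internally match all of his vertices that remain unmatched. With \emph{commitment}, he may internally match only those that he hid. Write $\opt(G)$ for the number of vertices covered by an optimal matching of $G$. Our first result, proved in \S\ref{sec:pair}, is as follows.

\medskip
\noindent\textbf{Theorem~\ref{thm:pair} (informally stated).} \emph{For 2-cycles, there is a deterministic polynomial-time mechanism that is strategyproof, even with recourse. If the $k$ players have equal shares, then on every graph $G$ it matches $\opt(G)-O(k^{3/2}\sqrt{\opt(G)})$ vertices in expectation.}
\medskip

No strategyproof mechanism can improve on $\sqrt{\opt(G)}$. The proof represents augmenting paths as the edges of a multigraph on the players, so that equal gains correspond to regular subgraphs. Petersen's 2-factor theorem then takes the place of free disposal.

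In \S\ref{sec:long} we turn to longer cycles and to players of different sizes.

\medskip
\noindent\textbf{Theorem~\ref{thm:long} (informally stated).} \emph{For cycles of length at most $L$, and any known shares with maximum $p$, there is a randomized mechanism that is strategyproof with commitment and matches a $1-O(L^{3/2}\sqrt p)$ fraction of $\opt(G)$ whenever $\opt(G)$ is large.}
\medskip

Here gains can no longer be equal. The mechanism learns from one player what each of the others should be able to match alone, and uses lotteries to tie all utilities to a single objective. In \S\ref{sec:lower} we show that commitment cannot be dropped.

\medskip
\noindent\textbf{Theorem~\ref{thm:lower} (informally stated).} \emph{If 3-cycles are allowed, then every mechanism that is strategyproof with recourse loses a constant fraction of $\opt(G)$ under random ownership, however small the shares are.}
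\medskip

In that setting we can still make truthful reporting an approximate equilibrium (Proposition~\ref{prop:eq}). We leave open whether exact strategyproofness is compatible with near-optimality in the one remaining case: 2-cycles, recourse, and unequal shares.

\subsection{Related Work}

Besides~\cite{BCHPPV17}, the closest work is that of Ashlagi et al.~\cite{AFKP15}, who give a randomized strategyproof 2-approximation for 2-cycles. Caragiannis et al.~\cite{CFP15} improve the ratio to $3/2$ for two players. Like these mechanisms, our first one builds on maximum internal matchings. Unlike them, it may replace internal edges by external ones, which is necessary for near-optimality.

Earlier near-optimal mechanisms rely on randomness in the \emph{edges}, or on repetition. Ashlagi and Roth~\cite{AR14} and Toulis and Parkes~\cite{TP15} obtain equilibrium guarantees in dense random graphs built from blood types. Blum and G\"olz~\cite{BG21} study a single long chain in a graph with a few added random edges, and obtain approximate incentive compatibility against a restricted benchmark. Hajaj et al.~\cite{HDHSS15} use credits across rounds. To our knowledge, ours are the first one-shot mechanisms that are exactly strategyproof and asymptotically optimal on arbitrary graphs.

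More recently, Cs\'aji and Nguyen~\cite{CN26} use altruistic donors to restore core stability, which concerns withdrawal rather than hiding. Cembrano et al.~\cite{CKKM26} turn approximate into exact strategyproofness in packing problems by scaling down selection probabilities. This uses the fact that each of their items benefits a single agent, which is not true of cycles.

Several ideas are borrowed. Equal gains come from Kalai~\cite{Kalai77} and Kalai and Samet~\cite{KS85}. In \S\ref{sec:long}, the common objective is in the spirit of Groves~\cite{Groves73}, and setting a player aside to obtain benchmarks follows random sampling auctions~\cite{GHKSW06} and yardstick competition~\cite{Shleifer85}.

\section{Pairwise Exchange Can Be Strategyproof and Almost Optimal}
\label{sec:pair}

Let $G$ be a directed graph with vertex set $V$, and let $V_1,\ldots,V_k$ be the sets owned by $k\ge2$ players. A \emph{matching} $M$ is a set of vertex-disjoint cycles of length at most $L$. We write $V(M)$ for the set of vertices that it covers, $|M|$ for their number, and $a_i(M)=|V(M)\cap V_i|$. For $S\subseteq V$, let $\opt(S)$ be the largest size of a matching in the induced subgraph $G[S]$, and let $\opt(G)=\opt(V)$. For disjoint $S,S'$ and any $X$,
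\begin{equation}\label{eq:basic}
\opt(S\cup S')\ge\opt(S)+\opt(S')\qquad\text{and}\qquad \opt(S\setminus X)\ge\opt(S)-L|X|.
\end{equation}

Each player $i$ reports a set $R_i\subseteq V_i$. A mechanism sees only the subgraph induced by $R=\bigcup_iR_i$, with its owners, and returns a matching $M$ in it. The utility of player $i$ is
\[
a_i(M)+\opt(V_i\setminus V(M))\ \text{ with recourse,}\qquad a_i(M)+\opt(V_i\setminus R_i)\ \text{ with commitment.}
\]
The mechanism is \emph{strategyproof} if, for every graph, every assignment of owners, and all reports of the other players, the report $R_i=V_i$ maximizes this utility in expectation over the mechanism's coins. Vertices hidden by the others play no role, so in verifying this we may assume that the others are truthful.

Under \emph{random ownership}, each vertex belongs to player $i$ independently with probability $p_i>0$. Welfare is $|M|$ under truthful reports.\footnote{Counting matches made by recourse would not affect our lower bounds. A mechanism can make these matches itself, which preserves strategyproofness.} We will use the Efron--Stein inequality~\cite[Theorem 3.1]{BLM13}: if $Z$ is a function of independent variables, and $Z_v$ is its value after resampling variable $v$, then
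\[
\Var Z\le\tfrac12\sum_v\E\big[(Z-Z_v)^2\big]=\sum_v\E\big[((Z-Z_v)^+)^2\big].
\]

In lower bounds we may assume that the mechanism is \emph{anonymous}, in the sense that it ignores the names of the vertices. Indeed, take a finite pool of names that suffices for all instances in the argument, and permute it uniformly at random before running the mechanism. This preserves strategyproofness. If the new mechanism does badly on $G$, then the original does equally badly on some renamed copy of $G$.

For the rest of this section $L=2$, and we view 2-cycles as undirected edges. We begin by showing that a loss of order $\sqrt{\opt(G)}$ is inevitable.

\begin{example}\label{ex:sqrt}
Fix the shares and any anonymous strategyproof mechanism. A \emph{block} is a four-vertex path together with an isolated vertex. Let $G$ consist of $N$ blocks, so that $\opt(G)=4N$. For an instance made of blocks, let $\loss(\cdot)$ be the expected number of non-isolated vertices that the mechanism leaves unmatched.

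Each of the two deviations in Figure~\ref{fig:path} leaves a block with particular owners. Call these ownership patterns $\alpha$ (for player 1's deviation) and $\beta$ (for player 2's). Let $m=\lfloor c\sqrt N\rfloor$, and let $B$ consist of $N-m$ blocks in which player $i$ owns $n_i$ non-isolated vertices. In the union of $B$ with $m$ copies of Figure~\ref{fig:path}, hiding in every copy secures $n_1+4m-\loss(B+m\alpha)$ for player 1, and $n_2+3m-\loss(B+m\beta)$ for player 2. Together they can get at most $n_1+n_2+6m$. Hence
\[
\loss(B+m\alpha)+\loss(B+m\beta)\ge m.
\]
When $B$ has random owners, one of the two terms, say the first, is at least $m/2$ with probability at least $1/2$.

Let $q$ be the probability that a random block has pattern $\alpha$. As multisets of patterns, $B+m\alpha$ and the randomly owned $G$ have the same total variation distance as $m+\mathrm{Bin}(N-m,q)$ and $\mathrm{Bin}(N,q)$. This distance is $O(m/\sqrt N)$, so it is at most $1/4$ for a small constant $c$. The expected loss on $G$ is therefore at least $m/8=\Omega(\sqrt{\opt(G)})$.
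\end{example}

Our mechanism matches this bound. Say that a matching $M$ in $G[R]$ is \emph{$t$-balanced} if, for every player $j$, the set $Y_j=V(M)\cap R_j$ satisfies
\[
\opt(Y_j)=\opt(R_j)\qquad\text{and}\qquad|Y_j|=\opt(R_j)+t.
\]
Thus $M$ covers the vertices of some maximum internal matching of $j$, though not necessarily by its edges, and exactly $t$ further vertices of $j$. A union of maximum internal matchings, which we call an \emph{internal optimum}, is $0$-balanced.

\begin{quote}
\textbf{The Equal Gains mechanism.} Let $\tau(R)$ be the largest \emph{even} $t$ for which a $t$-balanced matching exists, and return a $\tau(R)$-balanced matching.
\end{quote}

\begin{theorem}\label{thm:pair}
Let $L=2$. Equal Gains runs in polynomial time and is strategyproof with recourse. If $p_i=1/k$ for all $i$, then for every graph $G$ its output satisfies
\[
\E\,|M|\ \ge\ \opt(G)-14\,k^{3/2}\sqrt{\opt(G)}.
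\]
\end{theorem}

The proof rests on two lemmas. The first says that a nearly balanced family of augmenting paths can be made exactly balanced at a small cost; it drives both strategyproofness and efficiency. The second provides such a family under random ownership. We prove them in \S\ref{sec:repair} and \S\ref{sec:sym}.

\begin{lemma}\label{lem:repair}
Let $I$ be an internal optimum for $V$. Suppose that some family of vertex-disjoint $I$-augmenting paths has $\sigma_j$ endpoints in $V_j$ for each $j$. Then for every even $T\ge0$,
\[
\tau(V)\ge T-\sum_j|\sigma_j-T|.
\]
\end{lemma}

\begin{lemma}\label{lem:sym}
Let $p_i=1/k$ for all $i$. As a function of the owners, one can choose $I$ and a family of paths as in Lemma~\ref{lem:repair} so that, with $\bar\sigma=\frac1k\sum_j\sigma_j$,
\[
\sum_j\opt(V_j)+k\bar\sigma=\opt(G)\qquad\text{and}\qquad\E\sum_j|\sigma_j-\bar\sigma|\le11\sqrt{k\cdot\opt(G)}.
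\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The running time is treated in Appendix~\ref{app:time}.

\emph{Strategyproofness.} Truthful reporting gives player $i$ at least $\opt(V_i)+\tau(V)$. Suppose that he reports $R_i$ instead, receives a $t$-balanced matching $M$, and adds a matching $N$ on $V_i\setminus V(M)$. Let $J_j$ be a maximum matching of $G[Y_j]$, and set
\[
M'=M\cup N,\qquad J=N\cup\bigcup_jJ_j,\qquad Q=V(M')\setminus V(J).
\]
Then $V(J)\subseteq V(M')$, and $Q$ contains exactly $t$ vertices of each player. With $d=\opt(V_i)-|J_i\cup N|\ge0$, the deviation yields utility $\opt(V_i)+t-d$. So it suffices to show that $\tau(V)\ge t-d$.

For $j\ne i$, the matching $J_j$ is already maximum in $G[V_j]$. Augment $J_i\cup N$ inside $G[V_i]$ until it is maximum as well. This turns $J$ into an internal optimum $I$ with $V(I)=V(J)\cup Z$, where $Z$ is a set of $d$ new vertices. The endpoints of the path components of $M'\triangle I$ are the vertices of $Q\setminus Z$, which only $M'$ covers, and those of $Z\setminus Q$, which only $I$ covers.

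Keep the paths with both ends in $Q\setminus Z$. They are disjoint and $I$-augmenting. A vertex of $Q$ fails to be an endpoint of a kept path only if it lies in $Z\cap Q$, or if its path ends in $Z\setminus Q$. At most $d$ vertices fail in this way. Hence $\sigma_j\le t$ for all $j$ and $\sum_j(t-\sigma_j)\le d$, and Lemma~\ref{lem:repair} gives $\tau(V)\ge t-d$.

\emph{Efficiency.} Take the paths of Lemma~\ref{lem:sym}, and let $T$ be the largest even integer not exceeding $\bar\sigma$. By Lemma~\ref{lem:repair},
\[
\opt(G)-|M|=k\,(\bar\sigma-\tau(V))\le k\Big(2+2k+\sum_j|\sigma_j-\bar\sigma|\Big).
\]
The expectation of the right-hand side is at most $3k^2+11k^{3/2}\sqrt{\opt(G)}$. This proves the bound when $\opt(G)\ge k$, and otherwise the bound is trivial.
\end{proof}

The mechanism needs no knowledge of the graph beyond the reports. It is also strategyproof with commitment, which can only lower the utility of a deviation. Its efficiency, however, depends on the players being alike: one player with nothing to gain forces $\tau=0$. The mechanism of \S\ref{sec:long} accommodates differences in size.

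\subsection{Proof of Lemma~\ref{lem:repair}}\label{sec:repair}

Form a multigraph $H$ on the players with one edge per path, joining the owners of its endpoints. Loops count twice, so player $j$ has degree $\sigma_j$. If $H$ has a $t$-regular spanning subgraph, then augmenting $I$ along the corresponding paths gives a $t$-balanced matching.

While some player has degree above $T$, delete an edge at that player. One end of the edge brings a degree closer to $T$ by one, and the other end moves a degree by one. So $\sum_j|\deg(j)-T|$ never increases, and we arrive at a multigraph with degrees at most $T$ and total deficit $D\le\sum_j|\sigma_j-T|$. Since $T$ is even, so is $D$. Add $D/2$ dummy edges, possibly loops, to make the multigraph $T$-regular.

Petersen's theorem~\cite{Petersen} states that, for even $T$, a $T$-regular multigraph (loops allowed) decomposes into $T/2$ spanning $2$-regular subgraphs. At most $D/2$ of these contain a dummy edge. The others together form a regular spanning subgraph of $H$ whose degree is even and at least $T-D$. \qed

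\subsection{Proof of Lemma~\ref{lem:sym}}\label{sec:sym}

We will choose the matchings so that they depend stably on the owners. Call a set of vertices \emph{coverable} if it equals $V(M)$ for some matching $M$.

\begin{claim}\label{claim:stable}
Give the vertices of a graph distinct positive weights. There is a unique heaviest coverable set, and it has maximum cardinality. If a vertex $v$ is deleted, or is given another positive weight distinct from the rest, then this set either stays the same or changes in $v$ and one other vertex.
\end{claim}

\begin{proof}
Let $M$ and $M'$ be optimal before and after the change. The vertices of $V(M)\triangle V(M')$ are the endpoints of the path components of $M\triangle M'$. Suppose that one of these paths does not end at $v$. If $v$ was deleted, then the path avoids $v$ altogether. In either case we may switch $M$ or $M'$ along the path. The two switches change the weights by opposite amounts, which are nonzero because the endpoints have distinct positive weights. One switch is thus an improvement, a contradiction. So there is at most one path, and it ends at $v$.

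The same argument with no change proves uniqueness. The cardinality is maximum because an augmenting path would add weight.
\end{proof}

Give the $n$ vertices of $G$ the weights $1,\ldots,n$. Let $U_j$ be the heaviest coverable set of $G[V_j]$, let $U=\bigcup_jU_j$, and let $I$ be an internal optimum covering $U$. Next, add $2n^2$ to the weight of each vertex of $U$, and let $U^*$ be the heaviest coverable set of $G$ under the new weights. Then $U\subseteq U^*$ and $|U^*|=\opt(G)$. If $M^*$ covers $U^*$, then the path components of $M^*\triangle I$ are $I$-augmenting, and $\sigma_j=|(U^*\setminus U)\cap V_j|$. This gives the identity in the lemma.

Now resample the owner of one vertex $v$. By Claim~\ref{claim:stable}, applied to the old and to the new owner, $U$ changes in at most three vertices. Applying the claim once for each of these, $U^*$ changes in at most six. Allowing also for the new owner of $v$, the vector $\sigma$ changes by at most $3+6+2=11$ in $\ell_1$ norm.

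Moreover, suppose that $v\notin U^*$ both before and after resampling. Then $v\notin U$ both before and after, so by the claim $U$ does not change, and neither do $U^*$ and $\sigma$. Summing the Efron--Stein inequality over the players,
\[
\sum_j\Var\sigma_j\le\frac12\sum_v121\cdot2\Pr[v\in U^*]=121\cdot\opt(G).
\]
The construction treats the players symmetrically, so all $\sigma_j$ have the same mean $\mu$. Since $\sum_j(\sigma_j-\bar\sigma)^2\le\sum_j(\sigma_j-\mu)^2$, the Cauchy--Schwarz inequality completes the proof. \qed

\section{With Commitment, Longer Cycles and Unequal Shares Can Be Handled}
\label{sec:long}

We now allow any $L\ge2$ and any shares, and assume that the mechanism knows the shares. Number the players so that $p:=p_1$ is the largest share, and write $W=\opt(G)$. Asymptotic notation in this section refers to $W\to\infty$ with $L$ and the shares fixed, uniformly over all graphs.

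\begin{theorem}\label{thm:long}
For every $L$ and all shares $p_1,\ldots,p_k$ there is a randomized mechanism that is strategyproof with commitment and has the following guarantee. For every graph $G$, with probability $1-o(1)$ over the owners, the expected size of its output is at least
\[
\big(1-32L^{3/2}\sqrt p\,\big)\cdot\opt(G).
\]
\end{theorem}

The mechanism first estimates what each player should be able to match alone. It then computes a common \emph{level} $\tau$, and gives player $j$ roughly the larger of that estimate and $p_j\tau$.

\paragraph{Benchmarks.} Player 1 serves as a yardstick, and always receives a maximum internal matching of $R_1$. For $j\ge2$, let $S_j$ contain each vertex of $R_1$ independently with probability $p_j/p$, and set
\[
b_j=\big(\E_{S_j}[\opt(S_j)]-\opt(R_1)^{2/3}\big)^+,\qquad r_j=b_j/p_j.
\]
These numbers depend only on the report of player 1.

\paragraph{Certificates.} For a nonempty set $A\subseteq\{2,\ldots,k\}$, let $p_A=\sum_{j\in A}p_j$. Let $M$ be a nonempty matching on vertices reported by players in $A$, and let $M^i$ be the set of its cycles that contain a vertex of player $i$. Write $a(C)=(a_j(C))_{j\in A}$ for a cycle $C$, and define
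\[
T=\max_{j\in A}\frac{a_j(M)}{p_j},\qquad\eps=\sqrt{\frac{5L^3p}{p_A}}.
\]
We call $M$ \emph{well mixed} for $A$ if:
\begin{itemize}
\item[(M1)] $a_j(M^i)\le L\,(p/p_A)\,p_jT$ for all distinct $i,j\in A$;
\item[(M2)] every $h\in\mathbb R^A$ satisfying $\big|\frac{h_j}{p_jT}-\frac12\big|\le\frac1{5L}$ for all $j$ can be written as $\sum_{C\in M}y_C\,a(C)$ with all $y_C\in[0,1]$.
\end{itemize}
The first condition limits the side effects of serving one player. The second lets us adjust all utilities at once by cancelling cycles. Both depend only on $M$ and its owners. Next, for $j\in A$, let
\[
z_j=a_j(M)+\opt(R_j\setminus V(M))-\opt(R_j)+b_j,\qquad\delta_j=(T-z_j/p_j)^+.
\]
Here $z_j$ is the player's gain from $M$ plus his benchmark. Typically it is close to $p_jT$, and $\delta_j$ measures the shortfall. The pair $(A,M)$ is a \emph{certificate} if $M$ is well mixed for $A$ and, for all $j\in A$,
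\begin{equation}\label{eq:cert}
\opt(R_j)\ge b_j\qquad\text{and}\qquad(1-\eps)T-\delta_j\ge r_j.
\end{equation}
Its \emph{value} is
\begin{equation}\label{eq:value}
\min\Big\{(1-\eps)T-\sum_{j\in A}\delta_j,\ \ \min_{j\ge2,\ j\notin A}r_j\Big\},
\end{equation}
where an empty minimum is $\infty$. There are finitely many certificates. Let $\tau(R)$ be their largest value, or $0$ if no certificate has positive value.

\paragraph{The outcome.} The mechanism returns a lottery over matchings in which the expected number of matched vertices of each player $j\ge2$ is exactly
\[
g_j=\opt(R_j)+\big(p_j\tau(R)-b_j\big)^+.
\]

Two lemmas are needed: one to show that this lottery exists, and one to show that the level is high unless most players do well alone. Let $\theta_0=\sqrt{10L^3p}$.

\begin{lemma}\label{lem:impl}
For all reports, there is a lottery over matchings of $G[R]$ that gives player 1 a maximum internal matching and gives each $j\ge2$ exactly $g_j$ matched vertices in expectation.
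\end{lemma}

\begin{lemma}\label{lem:level}
Suppose that $\theta_0\le1/10$. Under truthful reports, the following holds with probability $1-o(1)$. We have $b_j\le\opt(V_j)$ for all $j\ge2$, and for every $\theta\in[\theta_0,1/6]$, the players $j\ge2$ with $\max\{r_j,\tau(V)\}<(1-6\theta)W$ have total share at most $\theta_0^2/(2\theta^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
\emph{Strategyproofness.} Player 1 gets $\opt(R_1)+\opt(V_1\setminus R_1)\le\opt(V_1)$, so he cannot gain by hiding. Suppose that a player $i\ge2$ reports $R_i$, and let
\[
d=\opt(V_i)-\opt(R_i)-\opt(V_i\setminus R_i)\ge0.
\]
His utility is $\opt(V_i)-d+(p_i\tau(R)-b_i)^+$. Truthful reporting gives at least $\opt(V_i)$, so we may assume that
\begin{equation}\label{eq:profit}
\tau(R)-d/p_i>r_i.
\end{equation}
Let $(A,M)$ be a certificate of value $\tau(R)$. By~\eqref{eq:value} and~\eqref{eq:profit}, we have $i\in A$.

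Now evaluate $(A,M)$ under the truthful report. Only the quantities belonging to $i$ change. By~\eqref{eq:basic},
\[
\opt(V_i\setminus V(M))\ge\opt(R_i\setminus V(M))+\opt(V_i\setminus R_i).
\]
Hence $z_i$ falls by at most $d$, and $\delta_i$ rises by at most $d/p_i$. The expression~\eqref{eq:value} is therefore at least $\tau(R)-d/p_i$, which exceeds $r_i$. In particular, the second condition in~\eqref{eq:cert} still holds for $i$. The first holds because $\opt(V_i)\ge\opt(R_i)$. So $(A,M)$ is still a certificate, and $\tau(V)\ge\tau(R)-d/p_i$. Truthful reporting thus gives at least $\opt(V_i)-d+p_i\tau(R)-b_i$, which is the utility of the deviation.

\emph{Efficiency.} Since $10\theta_0\le32L^{3/2}\sqrt p$, we may assume that $\theta_0\le1/10$. On the event of Lemma~\ref{lem:level}, we have $g_j\ge p_j\max\{r_j,\tau(V)\}\ge p_j(1-6\theta_j)W$, where
\[
\theta_j=\tfrac16\big(1-\max\{r_j,\tau(V)\}/W\big)^+\in[0,\tfrac16].
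\]
The lemma bounds the total share of the players with $\theta_j>\theta$, and so
\[
\sum_{j\ge2}p_j\theta_j\le\theta_0+\int_{\theta_0}^\infty\frac{\theta_0^2}{2\theta^2}\,d\theta=\tfrac32\theta_0.
\]
Therefore $\sum_{j\ge2}g_j\ge(1-p-9\theta_0)W\ge(1-10\theta_0)W$.
\end{proof}

Strategyproofness holds even if the shares given to the mechanism are wrong. Unlike Equal Gains, however, this mechanism is a possibility result rather than a practical proposal. Its constants are large, we do not claim that it runs in polynomial time, and its lottery sometimes leaves internal cycles unmatched. We do not know the best dependence on $p$.

\subsection{Proof of Lemma~\ref{lem:impl}}

Write $\tau=\tau(R)$. If $\tau=0$, return an internal optimum. Otherwise let $(A,M)$ be a certificate of value $\tau$, and note that $\eps<1$ and $\tau\le T$. Players outside $A$ receive maximum internal matchings. This is correct for $j\ge2$ outside $A$, because $\tau\le r_j$.

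For the players in $A$, the lottery has three steps:
\begin{enumerate}
\item Draw a matching $K$. It is $M$ with probability $\pi_0$, it is $M^i$ with probability $\pi_i$ for each $i\in A$, and it is empty otherwise.
\item In the first of these branches, cancel each cycle $C$ of $M$ with some probability.
\item For each $j\in A$, with probability $\mu_j$, add a maximum matching of $R_j\setminus V(K)$. Here $K$ is the matching drawn in Step 1, before cancellations.
\end{enumerate}

\paragraph{Step 1.} Let $\zeta_j=T-\delta_j$. By~\eqref{eq:cert} and~\eqref{eq:value},
\begin{equation}\label{eq:zeta}
\zeta_j\ge r_j+\eps T\qquad\text{and}\qquad\zeta_j\ge\tau+\eps T\ge(1+\eps)\tau.
\end{equation}
Define
\[
\pi_0=\frac{(1+\eps)\tau}{T},\qquad\rho_j=\frac{(1+\eps)\tau}{\zeta_j}\le1,\qquad\pi_j=\rho_j-\pi_0=\frac{\rho_j\delta_j}{T}.
\]
These probabilities are feasible, since $\pi_0+\sum_j\pi_j\le\big(\eps\tau+\tau+\sum_j\delta_j\big)/T\le1$ by~\eqref{eq:value}. Also, $\zeta_j\ge\eps T$ and $\sum_j\delta_j\le T$ imply that $\sum_j\pi_j\le2\tau/(\eps T)$. Since $Lp/p_A=\eps^2/(5L^2)$, condition (M1) gives
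\begin{equation}\label{eq:spill}
L\sum_{i\in A\setminus\{j\}}\pi_i\,a_j(M^i)\le p_j\gamma,\qquad\text{where }\gamma=\frac{2\eps\tau}{5L}.
\end{equation}

If Step 2 cancels nothing, then varying $\mu_j$ gives player $j$ any expected count between
\[
\ell_j=\E[a_j(K)]\qquad\text{and}\qquad u_j=\E\big[a_j(K)+\opt(R_j\setminus V(K))\big].
\]
We bound $u_j$ from below and $\ell_j$ from above.

With probability $\rho_j$ we are in the branch of $M$ or of $M^j$. There, the expression inside $u_j$ equals $\opt(R_j)+z_j-b_j\ge\opt(R_j)+p_j\zeta_j-b_j$. In every other branch it is at least $\opt(R_j)-L\,a_j(K)$ by~\eqref{eq:basic}. Using~\eqref{eq:spill},
\[
u_j\ge\opt(R_j)+\rho_j(p_j\zeta_j-b_j)-p_j\gamma.
\]
The middle term is at least $(p_j\tau-b_j)+\eps p_j\tau$, because $\rho_j\le1$. It is also at least $\pi_0p_j\eps T\ge\eps p_j\tau$, by~\eqref{eq:zeta}. Hence
\begin{equation}\label{eq:u}
u_j\ge g_j+p_j(\eps\tau-\gamma).
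\end{equation}

Next, $a_j(M)\le p_j\zeta_j+\opt(R_j)-b_j$. If $\delta_j=0$, this follows from $a_j(M)\le p_jT$ and $\opt(R_j)\ge b_j$. If $\delta_j>0$, then $p_j\zeta_j=z_j$, and it follows from the definition of $z_j$. Using~\eqref{eq:spill}, $\rho_j\le1$, and $\opt(R_j)\ge b_j$,
\begin{equation}\label{eq:l}
\ell_j\le\rho_ja_j(M)+p_j\gamma\le(1+\eps)p_j\tau+\opt(R_j)-b_j+p_j\gamma\le g_j+p_j(\eps\tau+\gamma).
\end{equation}

\paragraph{Steps 2 and 3.} By~\eqref{eq:u} and~\eqref{eq:l}, the intervals $[\ell_j-g_j,\,u_j-g_j]$ and $[p_j(\eps\tau-\gamma),\,p_j(\eps\tau+\gamma)]$ intersect. Choose $h_j$ in both. Since $\gamma/(2\eps\tau)=1/(5L)$, condition (M2) provides numbers $y_C\in[0,1]$ with
\[
\sum_{C\in M}y_C\,a(C)=\frac{T}{2\eps\tau}\,h.
\]
In Step 2, cancel $C$ with probability $\frac{2\eps}{1+\eps}\,y_C\le1$. The expected number of vertices that player $j$ loses in this way is $\pi_0\cdot\frac{2\eps}{1+\eps}\cdot\frac{T}{2\eps\tau}\,h_j=h_j$. As $\mu_j$ ranges over $[0,1]$, his expected count now ranges over $[\ell_j-h_j,\,u_j-h_j]$, which contains $g_j$. The choice of $\mu_j$ affects no other player. \qed

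\subsection{Proof of Lemma~\ref{lem:level}}

Let $f(q)$ be the expectation of $\opt(S)$ when $S$ contains each vertex independently with probability $q$. We have
\begin{equation}\label{eq:f}
f(q)\ge q^LW\qquad\text{and}\qquad f(q)\ge\lfloor q/q'\rfloor\,f(q').
\end{equation}
The first inequality counts the surviving cycles of an optimal matching. The second, as in~\cite{BCHPPV17}, splits $S$ into disjoint samples of rate $q'$. Let $V_A=\bigcup_{j\in A}V_j$. The following claim is proved in Appendix~\ref{app:typical}.

\begin{claim}\label{claim:typical}
With probability $1-o(1)$, the following statements hold simultaneously.
\begin{enumerate}
\item For every $j\ge2$, we have $b_j\le\opt(V_j)$, and both numbers are $f(p_j)\pm o(W)$.
\item For every nonempty $A\subseteq\{2,\ldots,k\}$, the graph $G[V_A]$ has a matching $M_A$ that is well mixed for $A$, with $T=f(p_A)/p_A\pm o(W)$ and $a_j(M_A)=p_jT-o(W)$ for all $j\in A$.
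\end{enumerate}
\end{claim}

Assume this event. For each pair $(A,M_A)$ we have $z_j\ge a_j(M_A)-\opt(V_j)+b_j=p_jT-o(W)$, and hence $\sum_j\delta_j=o(W)$. Fix $\theta\in[\theta_0,1/6]$, and let $A(\theta)=\{j\ge2:r_j<(1-6\theta)W\}$. If the total share of $A(\theta)$ is at most $\theta_0^2/(2\theta^2)=5L^3p/\theta^2$, we are done. Otherwise we show that $\tau(V)\ge(1-6\theta)W$. There are two cases.

\emph{Case 1: $r_j<(1-3\theta)W$ for all $j\ge2$.} Take $A=\{2,\ldots,k\}$. Then $p_A\ge1/2$, so $\eps\le\theta_0\le\theta$. By~\eqref{eq:f}, we have $T\ge(1-Lp)W-o(W)\ge(1-\theta)W-o(W)$. Therefore
\[
(1-\eps)T-\sum_j\delta_j\ge(1-2\theta)W-o(W).
\]
So~\eqref{eq:cert} holds, and $(A,M_A)$ is a certificate of value at least $(1-6\theta)W$.

\emph{Case 2: $r_l\ge(1-3\theta)W$ for some $l\ge2$.} Take $A=A(\theta)$. Since $p_A>5L^3p/\theta^2$, we have $\eps\le\theta$ and $p_l\le\theta p_A$. By~\eqref{eq:f},
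\[
\frac{f(p_A)}{p_A}\ge\Big(1-\frac{p_l}{p_A}\Big)\frac{f(p_l)}{p_l}\ge(1-\theta)(1-3\theta)W-o(W).
\]
Therefore $(1-\eps)T-\sum_j\delta_j\ge(1-5\theta)W-o(W)$, and~\eqref{eq:cert} holds by the definition of $A(\theta)$. Every $j\ge2$ outside $A$ has $r_j\ge(1-6\theta)W$. So again $(A,M_A)$ is a certificate of value at least $(1-6\theta)W$.

In both cases the slack is at least $\theta_0W$, so the $o(W)$ terms are absorbed for all $\theta$ at once. \qed

\section{Without Commitment, 3-Cycles Are Costly}
\label{sec:lower}

The previous two sections cannot be combined. With recourse, the mere possibility of hidden 3-cycles forces a linear loss, even when the actual graph is as simple as it could be.

\begin{theorem}\label{thm:lower}
Let $L\ge3$, fix any shares, and take any randomized mechanism that is strategyproof with recourse. For every $N$ there is a graph $G$, consisting of $N$ disjoint 2-cycles, on which the expected loss under random ownership is at least
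\[
\frac{1-\sum_ip_i^2}{8}\cdot\opt(G)-\frac{k^2}{8}.
\]
\end{theorem}

\begin{proof}
We may assume that the mechanism is anonymous. Fix the owners of $G$, and suppose that at least two cycles join players 1 and 2. Let $\pi$ be the probability that two given such cycles are both selected. We show that $\pi\le3/4$.

Construct a larger instance $V$ as follows. Remove the two cycles, and call what remains the \emph{rest}. For each vertex $v$ of the rest owned by player 1 or 2, add two vertices $w,w'$ with the same owner, and the arcs $w\leftrightarrow w'$, $v\to w$, and $w'\to v$. A player who hides $w$ and $w'$ gets all of $v,w,w'$ matched, whether or not the mechanism matches $v$. Let $c_i$ be three times the number of vertices of player $i$ in the rest.

Next add a \emph{core} of twelve vertices. Player 1 owns $x_s,y_s,z_s$ and player 2 owns $x_s',y_s',z_s'$, for $s\in\{1,2\}$. The arcs are
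\[
x_s\leftrightarrow x_s',\qquad y_s\leftrightarrow y_s',\qquad x_s\leftrightarrow z_s,\qquad y_s'\leftrightarrow z_s'\qquad(s=1,2),
\]
together with the 3-cycles $z_1\to z_2\to y_1\to z_1$ and $z_2'\to z_1'\to x_1'\to z_2'$.

No matching covers the whole core. Indeed, covering $y_2$ and $x_2'$ forces the 2-cycles $\{y_2,y_2'\}$ and $\{x_2,x_2'\}$. Covering $z_2$ and $z_2'$ then forces the arcs $z_1\to z_2$ and $x_1'\to z_2'$. This uses up both in-neighbors of $x_1$. So the utilities of the two players at $V$ sum to at most $c_1+c_2+11$.

Let $V'$ be the instance obtained when player 2 hides all his added vertices except $x_1'$ and $x_2'$. Suppose that, at $V'$, player 1 in turn hides all his added vertices except $x_1$ and $x_2$. The mechanism then sees a copy of $G$, and selects both cycles $\{x_s,x_s'\}$ with probability $\pi$.
\begin{itemize}
\item If it selects both, player 1 adds his 3-cycle and gets five core vertices matched.
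\item If it selects one, he adds his 3-cycle and gets four.
\item If it selects neither, he adds the two cycles $\{x_s,z_s\}$ and gets four.
\end{itemize}
By strategyproofness, his truthful utility at $V'$ is at least $c_1+4+\pi$.

At $V'$ the vertex $y_2$ is isolated, and $y_1$ lies only on player 1's 3-cycle. So he can get more than four core vertices matched only by getting exactly five, and only if the mechanism selects both cycles $\{x_s,x_s'\}$. The mechanism must therefore do so at $V'$ with probability at least $\pi$. It follows that, at $V$, player 2 secures $c_2+4+2\pi$ by hiding as above and adding the two cycles $\{y_s',z_s'\}$.

The same argument, with the players exchanged and the cycles $\{y_s,y_s'\}$ in place of $\{x_s,x_s'\}$, shows that player 1 secures $c_1+4+2\pi$ at $V$. Hence $8+4\pi\le11$, that is, $\pi\le3/4$.

By anonymity, all cycles joining players 1 and 2 are selected with the same probability $q$, and $2q-1\le\pi$ gives $q\le7/8$. The same holds for any two players. Thus, if $n_{ij}$ cycles join $i$ and $j$, at least $(n_{ij}-1)/4$ of their vertices are unmatched in expectation. Sum over the pairs $i<j$, and use $\E\sum_{i<j}n_{ij}=N(1-\sum_ip_i^2)$ and $\opt(G)=2N$.
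\end{proof}

The proof depends on incentives at instances that random ownership is very unlikely to produce. If we ask only for an approximate equilibrium at typical instances, recourse is no longer an obstacle. The proof of the following statement is in Appendix~\ref{app:eq}.

\begin{proposition}\label{prop:eq}
For every $L$ and all shares with maximum $p\le1/3$, there is a deterministic mechanism for which the following holds on every graph $G$, with probability $1-o(1)$ over the owners. Truthful reports yield at least $(1-Lp-o(1))\,\opt(G)$ matched vertices. Moreover, if the others are truthful, no player can increase his utility by a factor greater than $1+3p+o(1)$, even with recourse and full knowledge of the instance.
\end{proposition}

\appendix

\section{Omitted Claims}

\subsection{Running Time of Equal Gains}\label{app:time}

It suffices to find a $t$-balanced matching, if one exists, for each $t\le|R|$. Start from $G[R]$. For each player $j$, add a separate copy of $G[R_j]$, join each $v\in R_j$ to its copy by a \emph{link}, and add $t$ new vertices adjacent to every vertex of the copy.

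In a perfect matching of this graph, the edges inside the copy of $G[R_j]$ cover at most $\opt(R_j)$ vertices. So at least $|R_j|-\opt(R_j)-t$ links of player $j$ are used. Suppose that equality holds for all $j$, and let $M$ be the restriction of the perfect matching to $G[R]$. Then $|Y_j|=\opt(R_j)+t$, and the edges inside the copy show that $\opt(Y_j)=\opt(R_j)$. Thus $M$ is $t$-balanced.

Conversely, a $t$-balanced matching extends to such a perfect matching. Link the uncovered vertices, use a maximum matching of $G[Y_j]$ in the copy, and match the remaining $t$ vertices of the copy to the new vertices. It therefore suffices to compute a perfect matching with the fewest links, which takes polynomial time~\cite{Edmonds65}. \qed

\subsection{Proof of Claim~\ref{claim:typical}}\label{app:typical}

Let $S$ be a sample of rate $q$. Resampling a vertex can lower $\opt(S)$ only if that vertex is covered by a fixed maximum matching of $G[S]$, and then by at most $L$. The Efron--Stein inequality gives $\Var\opt(S)\le L^2W$. The same bound holds for any conditional expectation of $\opt(S)$. By Chebyshev's inequality, each such quantity is within $W^{0.6}$ of $f(q)$ with probability $1-o(1)$. We use only a constant number of events of this kind, so a union bound applies throughout.

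\emph{Part 1.} Under truthful reports, $S_j$ is a sample of rate $p_j$. So both $\E[\opt(S_j)\mid V_1]$ and $\opt(V_j)$ are within $W^{0.6}$ of $f(p_j)$. By~\eqref{eq:f}, we have $\opt(V_1)^{2/3}=\Theta(W^{2/3})$. This exceeds $2W^{0.6}$ and is $o(W)$, and Part 1 follows.

\emph{Part 2.} Fix $A$, and let $M=M_A$ be a maximum matching of $G[V_A]$, chosen as a function of the set $V_A$ alone. Then $|M|=f(p_A)\pm o(W)$, which is $\Theta(W)$. Given $V_A$, its vertices have independent owners with probabilities $q_j=p_j/p_A$. For each length and each sequence of owners, the number of cycles of $M$ with these owners is binomial, so with probability $1-o(1)$ it is within $W^{0.6}$ of its conditional mean. Then every linear combination of these counts with bounded coefficients is within $O(W^{0.6})$ of its conditional mean.

In particular, $a_j(M)=q_j|M|\pm o(W)$. This gives $T=f(p_A)/p_A\pm o(W)=\Theta(W)$ and $a_j(M)=p_jT-o(W)$. For $i\ne j$, the mean of $a_j(M^i)$ is at most
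\[
|M|\,q_j\,(L-1)\,q_i\le(L-1)(p/p_A)\,p_jT+o(W).
\]
So (M1) holds when $W$ is large.

For (M2), we compare the support functions of two compact convex sets: the box in (M2), and $\mathcal Z=\{\sum_Cy_C\,a(C):y\in[0,1]^M\}$. Fix $\lambda\in\mathbb R^A$ with $\|\lambda\|_\infty=1$. For a cycle $C$ of length $s$, the variable $\lambda\cdot a(C)$ is a sum of $s$ independent copies of a variable $X$ that equals $\lambda_j$ with probability $q_j$. By Jensen's inequality, $\E|\lambda\cdot a(C)|$ is at least $s|\E X|$, and is also at least $\E|X|-(s-1)|\E X|$. Hence it is at least $\E|X|/2$. Since $M$ has at least $|M|/L$ cycles,
\[
\max_{h\in\mathcal Z}\lambda\cdot h=\tfrac12\,\lambda\cdot a(M)+\tfrac12\sum_C|\lambda\cdot a(C)|\ \ge\ \frac T2\sum_jp_j\lambda_j+\frac T{4L}\sum_jp_j|\lambda_j|-o(W),
\]
uniformly in $\lambda$. The maximum of $\lambda\cdot h$ over the box is $\frac T2\sum_jp_j\lambda_j+\frac T{5L}\sum_jp_j|\lambda_j|$. This is smaller when $W$ is large, because $T\sum_jp_j|\lambda_j|=\Omega(W)$. So the box lies in $\mathcal Z$. \qed

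\section{Proof of Proposition~\ref{prop:eq}}\label{app:eq}

We use the notation of \S\ref{sec:long}, with $A=\{2,\ldots,k\}$, $q_i=p_i/(1-p)$, and $F=f(1-p)\ge(1-Lp)W$. Player 1 receives a maximum internal matching, so he cannot gain by hiding. Let $M$ be a maximum matching on $\bigcup_{j\in A}R_j$, chosen as a function of that set alone. For $i\in A$, define
\[
F_i=\E_{S_i}\Big[\opt\Big(S_i\cup\bigcup_{j\in A\setminus\{i\}}R_j\Big)\Big],
\]
which does not depend on the report of $i$. The mechanism uses $M$ if
\[
|M|-a_i(M)\ge(1-q_i)F_i-F_i^{2/3}\qquad\text{for all }i\in A.
\]
Otherwise it returns an internal optimum.

Under truthful reports, the set inside $F_i$ is a sample of rate $1-p$. As in Appendix~\ref{app:typical}, with probability $1-o(1)$ the numbers $F_i$ and $|M|=\opt(V_A)$ are $F\pm O(W^{0.6})$, each $a_i(M)$ is $q_iF\pm O(W^{0.6})$, and each $\opt(V_i)$ is $f(p_i)\pm O(W^{0.6})$. Since $F=\Theta(W)$, the test is passed. The welfare is then at least $F-o(W)$, and player $i$ gets at least $q_iF-o(W)$.

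Suppose now that $i\in A$ deviates. If the test is passed, then the new $M$ and the matches he adds form a matching in $G[V_A]$. His utility is thus at most
\[
\opt(V_A)-(1-q_i)F_i+F_i^{2/3}=q_iF+o(W).
\]
If the test fails, his utility is at most $\opt(V_i)=f(p_i)\pm o(W)$. By~\eqref{eq:f} and $p\le1/3$,
\[
f(p_i)\le\frac{F}{\lfloor1/q_i\rfloor}\le\frac{q_iF}{1-q_i}\le(1+3p)\,q_iF.
\]
In both cases he gains a factor of at most $1+3p+o(1)$. \qed

\end{document}
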